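\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Nsc}{\mathrm{N}^{\mathrm{sc}}}
\newcommand{\Catoo}{\mathrm{Cat}_{\infty}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pdfoo}{\texorpdfstring{$\infty$}{oo}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\setlist[itemize]{leftmargin=*}
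\setlist[enumerate]{leftmargin=*}

\title[Cartesian fibrations and categories of triangles]
{Cartesian fibrations of \((\infty,2)\)-categories and categories of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gagna, Harpaz and Lanari that the scaled
coherent nerve preserves and detects 2-inner and 2-outer (co)cartesian fibrations.
We organize the triangles with a given left leg and last vertex into an
\(\infty\)-category, and identify outer and inner triangles in terms of its
relatively initial and final objects. This one statement yields both implications
in all four variances, together with the comparison of (co)cartesian arrows. The
proof uses only the definition of the nerve and basic facts on
\(\infty\)-categories. We also show that the whiskering axiom for 2-outer
fibrations has to be restricted to triangles with a (co)cartesian leg, since the
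theorem is false otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A cartesian fibration of \((\infty,2)\)-categories can be defined in two ways. For
categories enriched in \(\infty\)-categories one imitates Buckley's definition for
2-categories~\cite{Buckley}: arrows have cartesian lifts, the functors on mapping
\(\infty\)-categories are (co)cartesian fibrations, and whiskering respects
(co)cartesian 2-cells. For scaled simplicial sets one asks instead that edges and
triangles have lifts against which certain horns can be filled. Gagna, Harpaz and
Lanari introduced both notions, each in four variances, and showed that the scaled
coherent nerve matches them~\cite[Theorem~4.2.4]{GHL}. The aim of this paper is to
give a simpler proof of that result, which is Theorem~\ref{thm:main} below.

The original argument draws on a good deal of the theory of scaled simplicial sets.
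It uses fibrational properties of slices to obtain 2-out-of-3 rules for triangles,
and a calculus of congruent triangles to make one leg degenerate. It then returns to
the enriched category through a comparison of three models for mapping
\(\infty\)-categories, which involves unstraightening. In the other direction it
fills horns by means of a marked anodyne filtration, supplemented in the outer case
by an invariance argument in a model category of arrows. The comparison of cartesian
arrows is a separate result, imported from~\cite{GHLLax}.

We will need none of these. Given an enriched functor \(p\colon\E\to\B\), the
triangles in the nerve of \(\E\) with left leg \(f\colon x\to y\) and last vertex
\(z\) are the objects of a comma \(\infty\)-category \(T(f,z)\). Remembering the
image of a triangle in \(\B\) and one of its two other edges gives two projections
\(\pi_0\) and \(\pi_1\) out of \(T(f,z)\). For \(\eps=0,1\), to fill a horn
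\(\Lambda^n_\eps\) is then to fill the boundary of a cube relative to \(\pi_\eps\).
This is possible as soon as the first vertex of the cube is relatively initial, or
its last vertex relatively final. Conversely, every sphere in a fibre of
\(\pi_\eps\) on mapping spaces comes, up to homotopy, from a horn that one can write
down. We obtain an exact criterion, valid for arbitrary triangles
(Proposition~\ref{prop:key}). In the outer case it says that left outer triangles
are relative left Kan extensions, and its special case for thin triangles gives the
comparison of cocartesian arrows.

The criterion also shows that the statement of the theorem needs a precision. The
definition of 2-outer fibration in~\cite{GHL} asks for outer triangles to be stable
under whiskering, and puts no condition on their legs. Taken literally, this forces
all relative left Kan extensions to be absolute, and one implication of the theorem
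then fails, even over a point (Example~\ref{ex:counter}). We impose the axiom on the
triangles whose relevant leg is (co)cartesian, which are the ones treated in the
original proof. Corollary~\ref{cor:literal} determines what holds under the literal
reading.

Translating horns in a coherent nerve into cubes is a classical technique, see
\cite[Tags 00LH and 01YK]{Kerodon} and \cite[\S5]{RV}. It is also used
in~\cite{GHL}, from where we take the observation on interior simplices in
Lemma~\ref{lem:cube}. The closest antecedent of our criterion is due to
Rush~\cite[Theorem~2.0.2]{Rush}, who shows by filling cubes that left Kan extensions
of functors of \(\infty\)-categories provide fillers for outer horns, and points out
a converse when the target has enough colimits. A comparison theorem for the outer
variance was found independently of~\cite{GHL} by Abell\'an Garc\'ia and
Stern~\cite[\S4]{AS}, who work with marked biscaled simplicial sets and likewise
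reduce to triangles with a degenerate leg. Related comparisons appear in
\cite[\S4]{Abellan} and \cite[Appendix~A]{Arakawa}, and a model-independent theory
of these fibrations is developed in~\cite{AHM}.

The paper has three sections. Section~\ref{sec:prelim} collects the definitions and
the standard facts on which we rely. In Section~\ref{sec:triangles} we characterize
inner and outer triangles. In Section~\ref{sec:enriched} we deduce the theorem and
discuss the whiskering axiom. References to~\cite{GHL} follow the numbering and
wording of its arXiv version.

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and lists the background used in the proof.

\subsection{\pdfoo-Categories and relatively initial objects}

By an \emph{isofibration} we mean a categorical fibration between
\(\infty\)-categories. We write \(\Map(a,b)\) for the fibre of
\(\Fun(\Delta^1,X)\to X\times X\) over \((a,b)\). Given an isofibration
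\(r\colon X\to Y\), an object \(a\in X\) is \emph{\(r\)-initial} if
\(\Map(a,b)\to\Map(ra,rb)\) is a homotopy equivalence for every \(b\), and
\emph{\(r\)-final} if it is \(r^{\op}\)-initial. We will use the following facts and
their duals.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1}
For a monomorphism \(A\subseteq A'\), the map
\[\Fun(A',X)\to\Fun(A,X)\times_{\Fun(A,Y)}\Fun(A',Y)\]
is an isofibration. In particular \(r\) induces Kan fibrations on mapping spaces.
Pullbacks of \(\infty\)-categories along \(r\) are homotopy pullbacks. These are
formal properties of the Joyal model structure~\cite[\S2.2.5]{HTT}.
\item\label{F2}
An edge \(\alpha\colon a\to b\) is \(r\)-cocartesian if and only if, for all \(c\),
the maps \(\alpha^*\colon\Map(b,c)\to\Map(a,c)\) and
\((r\alpha)^*\colon\Map(rb,rc)\to\Map(ra,rc)\) form a homotopy cartesian
square~\cite[Proposition~2.4.4.3]{HTT}.
\item\label{F3}
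If \(a\) is \(r\)-initial and \(m\geq1\), every lifting problem for
\(\partial\Delta^m\subseteq\Delta^m\) against \(r\) which sends \(0\) to \(a\) has a
solution~\cite[Tag 02WS]{Kerodon}.
\item\label{F4}
Being \(r\)-initial is invariant under equivalence, and two \(r\)-initial objects
with the same image are equivalent, since both are initial in the fibre. Similarly,
being \(r\)-cocartesian is invariant under equivalence in \(\Fun(\Delta^1,X)\), and
two \(r\)-cocartesian edges with the same source and image are equivalent.
\end{enumerate}

We denote by \(\Box^m=(\Delta^1)^m\) the \(m\)-cube and by \(\partial\Box^m\) the
union of its \(2m\) faces.

\begin{lemma}\label{lem:cube}
Let \(m\geq1\). A lifting problem for \(\partial\Box^m\subseteq\Box^m\) against an
isofibration \(r\) has a solution if it sends \((0,\dots,0)\) to an \(r\)-initial
object, or \((1,\dots,1)\) to an \(r\)-final one.
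\end{lemma}

\begin{proof}
A simplex outside \(\partial\Box^m\) has no constant coordinate, so it starts at
\((0,\dots,0)\) and ends at \((1,\dots,1)\). Lift the non-degenerate ones in order
of dimension, using~\ref{F3}.
\end{proof}

\subsection{Enriched categories and the scaled nerve}\label{sec:nerve}

A \emph{\(\Catoo\)-category} is a simplicial category whose mapping objects are
\(\infty\)-categories, regarded as marked by their equivalences. A \emph{fibration}
\(p\colon\E\to\B\) of \(\Catoo\)-categories is a fibration in the Dwyer--Kan model
structure on categories enriched in marked simplicial sets. All we will use is that
each \(p_{x,y}\colon\E(x,y)\to\B(px,py)\) is then an isofibration.

The simplicial category \(\fC\Delta^n\) has objects \(0,\dots,n\). For \(i\leq j\),
its mapping object \(\fC\Delta^n(i,j)\) is the nerve of the poset of subsets of
\([i,j]\) containing \(i\) and \(j\), ordered by inclusion, and composition is given
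by union. For \(i<j\) we view it as a cube with coordinates
\(t_{i+1},\dots,t_{j-1}\). Composition at an intermediate object \(l\) is then the
inclusion of the face \(t_l=1\).

For a horn \(\Lambda\subseteq\Delta^n\), the simplicial category \(\fC\Lambda\) is a
subcategory of \(\fC\Delta^n\). It contains a chain
\(S_0\subseteq\dots\subseteq S_m\) exactly when \(S_m\cap[a,b]\) spans a simplex of
\(\Lambda\) for all consecutive elements \(a<b\) of \(S_0\), see~\cite[\S4]{DS}.
Hence, for \(n\geq3\), the only mapping objects of \(\fC\Lambda^n_i\) (\(0<i<n\))
and of \(\fC\Lambda^n_0\) which differ from those of \(\fC\Delta^n\) are
\begin{equation}\label{eq:horns}
\begin{aligned}
\fC\Lambda^n_i(0,n)&=(\Delta^1\times\partial\Box^{n-2})\cup(\{1\}\times\Box^{n-2}),\\
\fC\Lambda^n_0(0,n)&=(\Delta^1\times\partial\Box^{n-2})\cup(\{0\}\times\Box^{n-2}),\\
\fC\Lambda^n_0(1,n)&=\partial\Box^{n-2}.
\end{aligned}
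\end{equation}
The factor \(\Delta^1\) is the coordinate \(t_i\) in the first line and \(t_1\) in
the second.

A \emph{scaled simplicial set} is a simplicial set with a collection of \emph{thin}
triangles which includes the degenerate ones. The \emph{scaled coherent nerve}
\(\Nsc\E\) has as \(n\)-simplices the simplicial functors \(\fC\Delta^n\to\E\). A
triangle thus consists of a \emph{left leg} \(f\colon x\to y\), a \emph{right leg}
\(g\colon y\to z\), an arrow \(h\colon x\to z\), and an edge
\(\alpha\colon h\to gf\) of \(\E(x,z)\), which we call its \emph{2-cell}. The
triangle is thin when \(\alpha\) is an equivalence. With this scaling \(\Nsc\E\) is
an \(\infty\)-bicategory~\cite{Goodwillie}. Setting \(\E^{\op}(x,y)=\E(y,x)\), we
have \(\Nsc(\E^{\op})\cong(\Nsc\E)^{\op}\).

\subsection{2-Inner/outer (co)cartesian fibrations}

We recall the definitions of \cite[\S\S1.4, 2.1, 2.2]{GHL}. Let \(q\colon X\to Y\)
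be a map of scaled simplicial sets. A \emph{\(\Lambda^n_i\)-problem} will be a
lifting problem for \(\Lambda^n_i\subseteq\Delta^n\) against the map of simplicial
sets underlying \(q\). We call the problem, or a solution, \emph{thin at} a triangle
of \(\Delta^n\) if each of its maps which is defined on that triangle sends it to a
thin one.

\begin{define}\label{def:edges}
An edge \(f\) of \(X\) is \emph{\(q\)-cocartesian} if, for \(n\geq2\), every
\(\Lambda^n_0\)-problem which is thin at \(\Delta^{\{0,1,n\}}\) and sends
\(\Delta^{\{0,1\}}\) to \(f\) has a solution thin at the same triangle. It is
\emph{\(q\)-cartesian} if it is \(q^{\op}\)-cocartesian.

The map \(q\) is a \emph{weak fibration} if degenerate edges are \(q\)-cartesian and
\(q\)-cocartesian and, for \(0<i<n\), every \(\Lambda^n_i\)-problem thin at
\(\Delta^{\{i-1,i,i+1\}}\) has a solution thin at that triangle. A weak fibration is
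a \emph{cartesian} (resp.\ \emph{cocartesian}) \emph{fibration} if every edge of
\(Y\) has a \(q\)-cartesian (resp.\ \(q\)-cocartesian) lift with any prescribed lift
of its target (resp.\ source).
\end{define}

\begin{define}\label{def:triangles}
A triangle \(\sigma\) of \(X\) is
\begin{itemize}
\item \emph{right \(q\)-inner} if, for \(n\geq3\), every \(\Lambda^n_1\)-problem
sending \(\Delta^{\{0,1,2\}}\) to \(\sigma\) has a solution;
\item \emph{left \(q\)-outer} if, for \(n\geq3\), every \(\Lambda^n_0\)-problem
sending \(\Delta^{\{0,1,n\}}\) to \(\sigma\) has a solution.
\end{itemize}
It is \emph{left \(q\)-inner} if it is right \(q^{\op}\)-inner, and \emph{right
\(q\)-outer} if it is left \(q^{\op}\)-outer.
\end{define}

In~\cite[Definition~2.1.1]{GHL} these lifting problems are written in transposed
form, using slices; compare Remark~2.1.2 there.

We say that \(\sigma'\) is a \emph{right whiskering} of \(\sigma\) by an edge \(u\)
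if some 3-simplex restricts to \(\sigma\) on \(\Delta^{\{0,1,2\}}\), to \(\sigma'\)
on \(\Delta^{\{0,1,3\}}\), to \(u\) on \(\Delta^{\{2,3\}}\), and has its two other
faces thin.

\begin{define}\label{def:fibrations}
A weak fibration \(q\) is a \emph{2-inner fibration} if both \(q\) and \(q^{\op}\)
satisfy:
\begin{enumerate}[label=(I)]
\item Every \(\Lambda^2_1\)-problem is solved by a right inner triangle.
\end{enumerate}
It is a \emph{2-outer fibration} if both \(q\) and \(q^{\op}\) satisfy:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Every \(\Lambda^2_0\)-problem sending \(\Delta^{\{0,1\}}\) to a
cocartesian edge is solved by a left outer triangle.
\item\label{O2} Every right whiskering of a left outer triangle with cocartesian
left leg is left outer.
\end{enumerate}
A \emph{2-inner/outer (co)cartesian fibration} is a 2-inner/outer fibration which is
also a (co)cartesian fibration.
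\end{define}

\begin{warning}
The words ``with cocartesian left leg'' in~\ref{O2} are absent from
\cite[Definition~2.2.3]{GHL}, although the proof given there compares outer
triangles with 2-cells only under such a hypothesis \cite[Lemma~4.2.11]{GHL}. We
show in \S\ref{sec:whiskering} that they cannot be left out.
\end{warning}

\section{Inner and outer triangles}\label{sec:triangles}

From now on \(p\colon\E\to\B\) is a fibration of \(\Catoo\)-categories and
\(q=\Nsc(p)\). In this section we turn the lifting properties of
Definition~\ref{def:triangles} into universal properties.

\subsection{The \pdfoo-category of triangles}

\begin{define}
For an arrow \(f\colon x\to y\) and an object \(z\) of \(\E\) we set
\[T(f,z)=\Fun(\Delta^1,\E(x,z))\times_{\E(x,z)}\E(y,z),\]
where the pullback is formed using evaluation at \(1\) and precomposition with
\(f\). Its objects \(\sigma=(g,\alpha\colon h\to gf)\) are the triangles of
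\(\Nsc\E\) with left leg \(f\) and last vertex \(z\). We define \(T(pf,pz)\) in the
same way from \(\B\), and consider the projections
\begin{align*}
\pi_0\colon T(f,z)&\to\E(x,z)\times_{\B(px,pz)}T(pf,pz),&\sigma&\mapsto(h,p\sigma),\\
\pi_1\colon T(f,z)&\to\E(y,z)\times_{\B(py,pz)}T(pf,pz),&\sigma&\mapsto(g,p\sigma).
\end{align*}
\end{define}

Both projections are isofibrations. Indeed, the map \(\sigma\mapsto(h,g,p\sigma)\)
is a base change of the map in~\ref{F1} for \(\partial\Delta^1\subseteq\Delta^1\)
and \(p_{x,z}\), and forgetting \(g\) or \(h\) is a base change of \(p_{y,z}\) or
\(p_{x,z}\). An edge of \(T(f,z)\) is an equivalence exactly when its \(h\)- and
\(g\)-components are. Postcomposition gives a map
\(\E(z,z')\times T(f,z)\to T(f,z')\), which we write \((u,\sigma)\mapsto u\sigma\).

Each map between mapping spaces that we build from data in \(\E\) has a counterpart
built from the images of these data in \(\B\). We call the map \emph{exact} if it
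forms a homotopy cartesian square with its counterpart. For instance, \ref{F2} says
that a 2-cell \(\alpha\) is cocartesian exactly when all the maps \(\alpha^*\) are
exact.

\begin{define}
A triangle \(\sigma=(g,\alpha\colon h\to gf)\) is a \emph{\(p\)-left Kan extension}
if for every \(g'\in\E(y,z)\) the composite
\begin{equation}\label{eq:kan}
\Map(g,g')\xrightarrow{f^*}\Map(gf,g'f)\xrightarrow{\alpha^*}\Map(h,g'f)
\end{equation}
is exact.
\end{define}

\begin{lemma}\label{lem:comma}
Let \(f\colon x\to y\) be an arrow and \(z\) an object of \(\E\).
\begin{enumerate}
\item An object of \(T(f,z)\) is \(\pi_0\)-initial if and only if it is a
\(p\)-left Kan extension.
\item An object of \(T(f,z)\) is \(\pi_1\)-final if its 2-cell is
\(p_{x,z}\)-cartesian. The converse holds when \(f\) is an identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(\sigma=(g,\alpha\colon h\to gf)\) and \(\sigma'=(g',\alpha'\colon h'\to g'f)\)
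we have the usual homotopy cartesian square
\[
\begin{tikzcd}
\Map(\sigma,\sigma')\ar[r]\ar[d]&\Map(g,g')\ar[d,"\alpha^*f^*"]\\
\Map(h,h')\ar[r,"\alpha'_*"]&\Map(h,g'f).
\end{tikzcd}
\]
It is obtained by cutting \(\Delta^1\times\Delta^1\) along its diagonal, the spaces
of choices for the two halves being trivially fibred over \(\Map(h,h')\) and
\(\Map(g,g')\). In particular \(p\) maps it to the corresponding square for \(\B\).
By the pasting law, the left map is exact if the right one is, and the top map is
exact if the bottom one is.

By definition, \(\sigma\) is \(\pi_0\)-initial if and only if the left map is exact
for all \(\sigma'\), and \(\sigma'\) is \(\pi_1\)-final if and only if the top map
is exact for all \(\sigma\). This proves both ``if'' statements. For the converse
in~(1), take \(\sigma'=(g',\id_{g'f})\). The horizontal maps and their counterparts
are then equivalences, so the right map is exact if the left one is. For the
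converse in~(2), take \(\sigma=(h,\id_h)\) and argue in the same way with the
vertical maps.
\end{proof}

\subsection{Horns and cubes}

Let \(n\geq2\), and let \(G\colon\fC\Delta^n\to\E\) be a simplex with vertices
\(x_0,\dots,x_n\) and first edge \(f\colon x_0\to x_1\). For \(j\geq2\) we have
\(\fC\Delta^n(1,j)=\Box^{j-2}\) and \(\fC\Delta^n(0,j)=\Delta^1\times\Box^{j-2}\).
That \(G\) respects composition at the object \(1\) means that its values on these
two cubes form a map to \(T(f,x_j)\). Thus, once \(f\) is fixed, \(G\) amounts to a
simplicial functor \(F\colon\fC\Delta^{\{2,\dots,n\}}\to\E\) together with maps
\[c_j\colon\Box^{j-2}\to T(f,x_j),\qquad 2\leq j\leq n,\]
which respect composition at the remaining objects:
\begin{equation}\label{eq:compatible}
c_j(t_2,\dots,t_{i-1},1,t_{i+1},\dots,t_{j-1})
=F(t_{i+1},\dots,t_{j-1})\,c_i(t_2,\dots,t_{i-1})
\end{equation}
for \(2\leq i<j\). Here \(F\) is evaluated on \(\fC\Delta^n(i,j)\). The extreme
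vertices of \(c_n\) are
\begin{equation}\label{eq:corners}
c_n(0,\dots,0)=G|_{\Delta^{\{0,1,n\}}}
\quad\text{and}\quad
c_n(1,\dots,1)=u\,G|_{\Delta^{\{0,1,2\}}},
\end{equation}
where \(u=F(1,\dots,1)\colon x_2\to x_n\).

\begin{rem}\label{rem:whisker}
For \(n=3\) these data are an arrow \(u\), a triangle \(\sigma=c_2\) and an edge
\(c_3\colon\sigma'\to u\sigma\). The two components of \(c_3\) are the 2-cells of
the faces \(\Delta^{\{0,2,3\}}\) and \(\Delta^{\{1,2,3\}}\). Hence the right
whiskerings of \(\sigma\) by \(u\) are precisely the objects of \(T(f,x_3)\)
equivalent to \(u\sigma\).
\end{rem}

\begin{lemma}\label{lem:dictionary}
Let \(n\geq3\) and \(\eps\in\{0,1\}\). A \(\Lambda^n_\eps\)-problem for \(q\) with
first edge \(f\) amounts to \(F,c_2,\dots,c_{n-1}\) as above and a map
\(c_n\colon\partial\Box^{n-2}\to T(f,x_n)\), all satisfying~\eqref{eq:compatible},
together with an extension of \(\pi_\eps c_n\) to \(\Box^{n-2}\). Its solutions are
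those of the resulting lifting problem for
\(\partial\Box^{n-2}\subseteq\Box^{n-2}\) against \(\pi_\eps\).
\end{lemma}

\begin{proof}
By~\eqref{eq:horns}, the horn specifies \(F\), the \(c_j\) with \(j<n\), and \(c_n\)
on \(\partial\Box^{n-2}\). In addition it specifies, on the whole cube, the
\(h\)-component of \(c_n\) if \(\eps=0\) and its \(g\)-component if \(\eps=1\). The
simplex of \(\Nsc\B\) adds an extension of \(pc_n\) to the whole cube. These last
two pieces of data form an extension of \(\pi_\eps c_n\). The
relations~\eqref{eq:compatible} involve \(c_n\) only on \(\partial\Box^{n-2}\), so
they put no further condition on a solution.
\end{proof}

\begin{prop}\label{prop:key}
Let \(\sigma\in T(f,z)\) be any triangle of \(\Nsc\E\).
\begin{enumerate}
\item \(\sigma\) is left \(q\)-outer if and only if it is \(\pi_0\)-initial.
\item \(\sigma\) is right \(q\)-inner if and only if \(u\sigma\) is
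\(\pi_1\)-final for every arrow \(u\colon z\to z'\).
\end{enumerate}
\end{prop}

\begin{proof}
Both ``if'' statements follow from Lemmas~\ref{lem:dictionary} and~\ref{lem:cube},
in view of~\eqref{eq:corners}. For the converses, fix \(\eps\in\{0,1\}\), an arrow
\(u\colon z\to z'\), and triangles \(\tau\in T(f,z)\) and \(\tau'\in T(f,z')\).

\smallskip
\emph{Claim. If all \(\Lambda^n_\eps\)-problems, \(n\geq3\), which send
\(\Delta^{\{0,1,2\}}\) to \(\tau\) and \(\Delta^{\{0,1,n\}}\) to \(\tau'\) have
solutions, then the Kan fibration
\[\Map(\tau',u\tau)\to\Map(\pi_\eps\tau',\pi_\eps(u\tau))\]
has contractible fibres.}
\smallskip

The claim gives~(1) on taking \(\eps=0\), \(\tau'=\sigma\) and \(u=\id\), and it
gives~(2) on taking \(\eps=1\) and \(\tau=\sigma\).

To prove it, let \(K\) be the fibre over an edge
\(\bar\gamma\colon\pi_\eps\tau'\to\pi_\eps(u\tau)\). Since
\((\Box^k,\partial\Box^k)\) realizes to a disc and its boundary, it suffices to
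extend every map \(a\colon\partial\Box^k\to K\), \(k\geq0\), to \(\Box^k\). For this
we are free to change \(a\) by a homotopy. When \(k\geq1\), the union \(L\) of the
faces on which a coordinate equals \(1\) is weakly contractible, as it is the nerve
of the poset \([1]^k\setminus\{(0,\dots,0)\}\), which has a greatest element. By
homotopy extension we may then assume that \(a\) is constant on \(L\), with value
\(\gamma\colon\Delta^1\to T(f,z')\).

Put \(n=k+3\), and write \(\Box^{n-2}=\Delta^1\times\Box^k\) with \(t_2\) as first
coordinate. We define data as in Lemma~\ref{lem:dictionary}.
\begin{itemize}
\item \(F\) is the composite \(\fC\Delta^{\{2,\dots,n\}}\to[1]\xrightarrow{u}\E\)
which sends \(2\) to \(z\) and \(3,\dots,n\) to \(z'\).
\item \(c_2=\tau\), and \(c_j(t_2,\dots,t_{j-1})=\gamma(t_2)\) for \(3\leq j<n\).
(There is no such \(j\) if \(k=0\).)
\item \(c_n\) is the transpose of \(a\) on \(\Delta^1\times\partial\Box^k\). It is
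constant at \(\tau'\) on \(\{0\}\times\Box^k\) and at \(u\tau\) on
\(\{1\}\times\Box^k\).
\item The extension of \(\pi_\eps c_n\) to \(\Box^{n-2}\) is
\((t_2,\dots,t_{n-1})\mapsto\bar\gamma(t_2)\).
\end{itemize}
The relations~\eqref{eq:compatible} hold. For \(i=2\) both sides are constant at
\(u\tau\). For \(i\geq3\) both sides are \(\gamma(t_2)\), where for \(j=n\) we use
that \(a\) is constant on \(L\). We have thus defined a \(\Lambda^n_\eps\)-problem
of the kind considered in the claim. A solution is a map
\(\Delta^1\times\Box^k\to T(f,z')\) which extends \(c_n\) and lies over
\(\bar\gamma(t_2)\). Its transpose is the desired extension \(\Box^k\to K\) of
\(a\).
\end{proof}

Together with Lemma~\ref{lem:comma} and~\ref{F2}, this gives:

\begin{cor}\label{cor:triangles}
Let \(\sigma\in T(f,z)\) be a triangle with 2-cell \(\alpha\).
\begin{enumerate}
\item \(\sigma\) is left \(q\)-outer if and only if it is a \(p\)-left Kan
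extension. When \(f\) is an identity, this says that \(\alpha\) is cocartesian.
\item \(\sigma\) is right \(q\)-inner if \(u\alpha\) is cartesian for every
\(u\colon z\to z'\). The converse holds when \(f\) is an identity.\qed
\end{enumerate}
\end{cor}

\section{Enriched cartesian fibrations}\label{sec:enriched}

We can now compare the enriched notions of fibration with the scaled ones.

\subsection{The comparison theorem}

\begin{define}[{\cite[\S4.2]{GHL}}]
An arrow \(f\colon x\to y\) of \(\E\) is \emph{\(p\)-cocartesian} if for every \(z\)
the map to the (homotopy) pullback
\[\Phi_z\colon\E(y,z)\to\E(x,z)\times_{\B(px,pz)}\B(py,pz),\qquad g\mapsto(gf,pg),\]
is an equivalence of \(\infty\)-categories. It is \emph{\(p\)-cartesian} if it is
\(p^{\op}\)-cocartesian. The fibration \(p\) is
\begin{itemize}
\item an \emph{enriched cartesian} (resp.\ \emph{cocartesian}) \emph{fibration} if
every arrow of \(\B\) has a \(p\)-cartesian (resp.\ \(p\)-cocartesian) lift with any
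prescribed lift of its target (resp.\ source);
\item an \emph{enriched 2-inner} (resp.\ \emph{2-outer}) \emph{fibration} if every
\(p_{x,y}\) is a cartesian (resp.\ cocartesian) fibration, and pre- and
postcomposition with arrows of \(\E\) preserve cartesian (resp.\ cocartesian) edges.
\end{itemize}
An \emph{enriched 2-inner/outer (co)cartesian fibration} is one which satisfies the
corresponding condition from each item.
\end{define}

\begin{thm}[Gagna--Harpaz--Lanari]\label{thm:main}
Let \(p\colon\E\to\B\) be a fibration of \(\Catoo\)-categories and \(q=\Nsc(p)\).
Then:
\begin{enumerate}
\item \(p\) is an enriched (co)cartesian fibration if and only if \(q\) is a
(co)cartesian fibration;
\item \(p\) is an enriched 2-inner fibration if and only if \(q\) is a 2-inner
fibration;
\item \(p\) is an enriched 2-outer fibration if and only if \(q\) is a 2-outer
fibration.
\end{enumerate}
In particular, the scaled coherent nerve preserves and detects 2-inner and 2-outer
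(co)cartesian fibrations.
\end{thm}

We prepare the proof by dealing with arrows.

\begin{lemma}\label{lem:factor}
Let \(f\colon x\to y\) be \(p\)-cocartesian, let
\((\bar g,\bar\alpha)\in T(pf,pz)\), and let \(\beta\colon h\to h'\) be a lift of
\(\bar\alpha\) to \(\E(x,z)\). Then \((\bar g,\bar\alpha)\) lifts to a triangle
\((g,\alpha\colon h\to gf)\) in which \(\alpha\) is a composite of \(\beta\) and an
equivalence.
\end{lemma}

\begin{proof}
The map \(\Phi_z\) is an equivalence between isofibrations over \(\B(py,pz)\), and
so induces an equivalence on the fibres over \(\bar g\). There are therefore a lift
\(g\) of \(\bar g\) and an equivalence \(e\colon h'\to gf\) lying over an identity.
Fill the inner horn \((\beta,e)\) over the degenerate 2-simplex \(s_1\bar\alpha\),
and let \(\alpha\) be the new edge.
\end{proof}

\begin{prop}\label{prop:edges}
An arrow \(f\colon x\to y\) of \(\E\) is \(p\)-(co)cartesian if and only if it is
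\(q\)-(co)cartesian.
\end{prop}

\begin{proof}
By duality we treat the cocartesian case. The conditions of
Definition~\ref{def:edges} for \(n\geq3\) say that all thin triangles with left leg
\(f\) are left \(q\)-outer, that is, \(p\)-left Kan extensions. For a thin triangle,
the map \(\alpha^*\) in~\eqref{eq:kan} and its counterpart are equivalences.
Moreover every \(g\) occurs in a thin triangle, namely \((g,\id_{gf})\). These
conditions hence say that all the maps \(f^*\) are exact, which means that every
\(\Phi_z\) is fully faithful.

The condition for \(n=2\) says that, for every \(h\colon x\to z\), every thin
triangle \((\bar g,\bar\alpha\colon ph\to\bar g\circ pf)\) lifts to a thin triangle
\((g,\alpha\colon h\to gf)\). Taking \(\bar\alpha\) to be an identity, we see that
it makes \(\Phi_z\) essentially surjective. Conversely, if \(f\) is
\(p\)-cocartesian, the condition follows by applying Lemma~\ref{lem:factor} to an
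invertible lift of \(\bar\alpha\) with source \(h\).
\end{proof}

The next statement is well known, and we include the short argument.

\begin{cor}\label{cor:weak}
The map \(q\) is a weak fibration.
\end{cor}

\begin{proof}
Degenerate edges are covered by Proposition~\ref{prop:edges}. Consider a
\(\Lambda^n_i\)-problem which is thin at \(\Delta^{\{i-1,i,i+1\}}\). If \(n=2\), we
solve it by lifting an equivalence along \(p_{x_0,x_2}\). If \(n\geq3\), then
by~\eqref{eq:horns} we must solve a lifting problem for
\(\partial\Box^{n-2}\subseteq\Box^{n-2}\) against the projection \(\pi_1\) of
\(T(\id_{x_0},x_n)=\Fun(\Delta^1,\E(x_0,x_n))\). The image of \((1,\dots,1)\) is the
2-cell of the thin triangle, pre- and postcomposed with arrows. It is an
equivalence, hence \(\pi_1\)-final by Lemma~\ref{lem:comma}, and
Lemma~\ref{lem:cube} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
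By Corollary~\ref{cor:weak} the map \(q\) is a weak fibration, and (1) follows from
Proposition~\ref{prop:edges}. The conditions in (2) and (3) are invariant under
passing to opposites, which exchanges pre- and postcomposition. It is therefore
enough to verify the axioms of Definition~\ref{def:fibrations} for \(q\) in one
direction, and to consider postcomposition in the other.

\smallskip
(2) Suppose that \(p\) is an enriched 2-inner fibration. A \(\Lambda^2_1\)-problem
consists of composable arrows \(f,g\) and an edge
\(\bar\alpha\colon\bar h\to p(gf)\). Choose a cartesian lift
\(\alpha\colon h\to gf\). Every \(u\alpha\) is cartesian, so \((g,\alpha)\) is right
\(q\)-inner by Corollary~\ref{cor:triangles}(2).

Conversely, suppose that \(q\) is a 2-inner fibration, and let \(g\colon x\to z\)
and \(\bar\alpha\colon\bar h\to pg\) be given. Apply (I) with left leg \(\id_x\). By
Corollary~\ref{cor:triangles}(2) we obtain a lift \(\alpha\colon h\to g\) of
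\(\bar\alpha\) such that every \(u\alpha\) is cartesian. In particular \(p_{x,z}\)
is a cartesian fibration. By~\ref{F4} every cartesian edge is equivalent to such an
\(\alpha\), and so remains cartesian after postcomposition.

\smallskip
(3) Suppose that \(p\) is an enriched 2-outer fibration. Let \(f\) be a
\(q\)-cocartesian edge, so that \(f\) is \(p\)-cocartesian by
Proposition~\ref{prop:edges}. A triangle with left leg \(f\) and cocartesian 2-cell
is left \(q\)-outer, because both maps in~\eqref{eq:kan} are exact. Every
\(\Lambda^2_0\)-problem with first edge \(f\) is solved by a triangle of this kind,
by Lemma~\ref{lem:factor} applied to a cocartesian lift \(\beta\). This
proves~\ref{O1}.

Now let \(\sigma=(g,\alpha)\) be any left \(q\)-outer triangle with left leg \(f\).
We have just found a left \(q\)-outer triangle with cocartesian 2-cell and the same
image under \(\pi_0\). Both are \(\pi_0\)-initial, so they are equivalent, and
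\(\alpha\) is cocartesian. Then each \(u\alpha\) is cocartesian, and \(u\sigma\) is
left \(q\)-outer. By Proposition~\ref{prop:key} and~\ref{F4}, so is every triangle
equivalent to \(u\sigma\). In view of Remark~\ref{rem:whisker}, this
proves~\ref{O2}.

Conversely, suppose that \(q\) is a 2-outer fibration. By
Corollary~\ref{cor:triangles}(1), the left \(q\)-outer triangles in \(T(\id_x,z)\)
are the \(p_{x,z}\)-cocartesian edges. Hence \ref{O1} shows that \(p_{x,z}\) is a
cocartesian fibration. Since \(u\sigma\) is a right whiskering of \(\sigma\),
\ref{O2} shows that postcomposition preserves cocartesian edges.
\end{proof}

\subsection{The whiskering axiom}\label{sec:whiskering}

The last paragraph of the proof used \ref{O2} only for triangles with degenerate
left leg. The theorem therefore remains true if the axiom is imposed on those
triangles alone. We close by examining the opposite extreme. Call \(q\) an
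\emph{unrestricted 2-outer fibration} if it satisfies
Definition~\ref{def:fibrations} with \ref{O2} required of all left outer triangles.

\begin{cor}\label{cor:literal}
The map \(q\) is an unrestricted 2-outer fibration if and only if \(p\) is an
enriched 2-outer fibration and both \(p\)-left Kan extensions in \(\E\) and
\(p^{\op}\)-left Kan extensions in \(\E^{\op}\) are preserved by postcomposition
with arbitrary arrows.
\end{cor}

\begin{proof}
This follows from Theorem~\ref{thm:main}(3) and Remark~\ref{rem:whisker}, since left
outer triangles, \(\pi_0\)-initial objects and \(p\)-left Kan extensions are the
same thing.
\end{proof}

So the nerve still detects 2-outer fibrations in the unrestricted sense. It does not
preserve them:

\begin{example}\label{ex:counter}
Let \(\E\) have as objects the posets \(\varnothing\), \([0]\) and \([1]\), and as
mapping objects the nerves of the posets of monotone maps. Let \(\B\) be the
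terminal \(\Catoo\)-category. Then \(p\) is an enriched 2-outer cartesian fibration,
with identities as the required lifts.

Let \(\sigma\) be the triangle with legs \(f\colon\varnothing\to[0]\) and
\(\id_{[0]}\). It is left \(q\)-outer, because \(\E([0],[0])\) and
\(\E(\varnothing,[0])\) are points. Let \(u,v\colon[0]\to[1]\) be the maps with
values \(1\) and \(0\) respectively. For the triangle \(u\sigma\) and \(g'=v\), the
map~\eqref{eq:kan} goes from \(\Map(u,v)=\varnothing\) to \(\Map(uf,vf)=\Delta^0\).
Thus \(u\sigma\) is a right whiskering of \(\sigma\) which is not left
\(q\)-outer.
\end{example}

\end{document}
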